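\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin = 1.2in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\nil}{nil}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgd}{\mathfrak g^{\ast}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
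\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ls}{\mathcal L_{\rm sol}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\title{\bf {A Lefschetz Theorem for the Variety of Lagrangian Subalgebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a complex quadratic Lie algebra of dimension $2n$ without semisimple ideals, we prove that the inclusion of the variety of solvable Lagrangian subalgebras into the variety of all Lagrangian subspaces is $(n-1)$-connected. For a simple Lie algebra $\fg$ of rank at least three, we deduce the exact connectivity of the corresponding inclusion for the variety of all Lagrangian subalgebras of $\fg \ltimes \fgd$. In particular, the homotopy groups of this variety are given by Bott periodicity in a range of degrees which grows linearly with the rank.
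\end{abstract}

\tableofcontents

\medskip

\section{Introduction}

In 1993, Drinfeld \cite{Dri} showed that the Poisson homogeneous spaces of a Poisson Lie group are governed by the Lagrangian subalgebras of its double. Evens and Lu \cite{EvLu, EvLu2} assembled these subalgebras into a projective variety, and worked out its geometry for the standard Poisson structure on a semisimple group. For the zero Poisson structure, they recorded the description of this variety as an open problem \cite[Example 1.2]{EvLu2}. In this paper, we determine its homotopy type in a range of degrees, and we find exactly where that range ends. The main step is a theorem of Lefschetz type which applies to arbitrary doubles.

All Lie algebras below are complex and finite dimensional. A {\it quadratic} Lie algebra is a Lie algebra $\fd$ with a nondegenerate symmetric invariant bilinear form. We always assume that $\dim \fd = 2n$ is even and positive, as it is for the double of a Poisson Lie group of positive dimension. Let $Y = Y(\fd)$ be the variety of {\it Lagrangian subspaces} of $\fd$, that is, of isotropic subspaces of dimension $n$. It is the disjoint union of two copies of $SO(2n)/U(n)$. The Lagrangian subspaces which are subalgebras form the {\it variety of Lagrangian subalgebras} $\cL = \cL(\fd) \subseteq Y$. For a semisimple group $G$ of adjoint type with Lie algebra $\fg$, the following is known.

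\begin{itemize}
    \item The double of the standard Poisson structure on $G$ is $\fg \oplus \fg$. The irreducible components of $\cL(\fg \oplus \fg)$ are classified in \cite{EvLu2}. They are smooth, and they make up two connected components.
    \item The double of the zero Poisson structure on $G$ is $\fg \ltimes \fgd$. Karolinsky and Stolin \cite{KS} identified the points of $\cL(\fg \ltimes \fgd)$ with pairs consisting of a subalgebra of $\fg$ and a $2$-cocycle on it. As Evens and Li observe in \cite{EL}, listing these points up to conjugacy, for all $\fg$, would essentially require a list of all Lie algebras.
    \item Evens and Li \cite{EL} proved that the closed orbits of $G \ltimes \fgd$ in $\cL(\fg \ltimes \fgd)$ correspond to the abelian ideals of a Borel subalgebra. In \cite{EL2}, they computed the cohomology of one subvariety, a compactification of a Cartan subalgebra.
\end{itemize}

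The variety $\cL$ is cut out in $Y$ by a section of a vector bundle of rank $\binom n3$, while $Y$ has dimension only $\binom n2$. So the classical Lefschetz theorems, which depend on the number of equations, say nothing about it. Let $\Ls \subseteq \cL$ be the closed subvariety of solvable Lagrangian subalgebras. Recall that a pair $(Y,X)$ is {\it $d$-connected} if $\pi_i(X) \to \pi_i(Y)$ is bijective for $i<d$ and surjective for $i=d$, for every base point in $X$. Our principal result is the following

\begin{theorem} \label{mainthm}
Let $\fd$ be a quadratic Lie algebra of dimension $2n$ with no nonzero semisimple ideal. Then the pair $(Y, \Ls)$ is $(n-1)$-connected. If $\fd$ is nilpotent, then it is $(2n-1)$-connected.
\end{theorem}

The hypothesis holds for every solvable $\fd$, in which case $\Ls = \cL$. It also holds for $\fq \ltimes \fq^{\ast}$, where $\fq$ is any Lie algebra. Semisimple ideals only contribute a flag variety as a direct factor of $\Ls$ (Proposition \ref{general}), so the theorem gives information about every double.

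For $\fg \ltimes \fgd$, we can also account for the nonsolvable subalgebras. Define
$$c(\fg) := \dim \fg + 3 - \max_{\fs} \dim \fz(\fs),$$
where $\fs$ runs over the subalgebras of $\fg$ isomorphic to $\mathfrak{sl}_2$ and $\fz(\fs)$ is the centralizer of $\fs$ in $\fg$.

\begin{theorem} \label{sharpthm}
Let $\fg$ be a simple Lie algebra of rank $r \ge 3$ and let $\fd = \fg \ltimes \fgd$. Then the pair $(Y, \cL)$ is $c(\fg)$-connected, and it is not $(c(\fg)+1)$-connected. The values of $c(\fg)$ are
$$\begin{array}{c|cccccccc}
\fg & A_r & B_r & C_r & D_r ~ (r \ge 4) & F_4 & E_6 & E_7 & E_8 \\ \hline
c(\fg) & 4r+2 & 6r & 4r+2 & 6r-3 & 34 & 46 & 70 & 118
\end{array}$$
\end{theorem}

Outside types $B$ and $D$, the number $c(\fg)$ equals $4h^{\vee}-2$, where $h^{\vee}$ is the dual Coxeter number. Let $\cL^+$ be a connected component of $\cL(\fg \ltimes \fgd)$ and let $0<i<c(\fg)$. By Theorem \ref{sharpthm} and Bott periodicity \cite{Bot},
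$$\pi_i(\cL^+) \cong \begin{cases} \ZZ & \text{if} ~ i \equiv 2, 6 \pmod 8, \\ \ZZ/2 & \text{if} ~ i \equiv 0, 7 \pmod 8, \\ 0 & \text{otherwise.} \end{cases}$$
In the same range, $H^i(\cL^+, \ZZ)$ vanishes for odd $i$. For even $i$ it is free, and its rank is the number of partitions of $i/2$ into distinct parts. None of these groups depends on $\fg$.

In the lowest degrees, we extend the connectedness theorem of Evens and Lu to all doubles.

\begin{theorem} \label{connthm}
For every quadratic Lie algebra $\fd$, the variety $\cL$ has exactly two connected components, one in each component of $Y$. If $\fd$ has no nonzero semisimple ideal, then both are simply connected.
\end{theorem}

The method also applies to subalgebras of an arbitrary Lie algebra $\fq$. Write $\rad \fq$ for its radical and $\nil \fq$ for its largest nilpotent ideal, and set
$$\nu(\fq) := 2 \dim \nil \fq + \dim (\fq / \rad \fq).$$
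Thus $\nu(\fq) = \dim \fq$ if $\fq$ is semisimple, and $\nu(\fq) = 2\dim \fq$ if $\fq$ is nilpotent. Let $\Sol(k, \fq)$ be the closed subvariety of the Grassmannian $\Gr(k, \fq)$ consisting of the solvable subalgebras of dimension $k$.

\begin{theorem} \label{solthm}
Let $1 \le k \le \dim \fq$. With any coefficient group, we have
$$H^i(\Gr(k, \fq), \Sol(k, \fq)) = 0 \qquad \text{for all} ~ i < \nu(\fq) - 2k + 2.$$
\end{theorem}

The proofs adapt two ideas from the enumeration of subgroups and homomorphisms of finite groups. The first underlies the divisibility theorems of Frobenius and Solomon \cite{Sol}, c.f. \cite{GRV, KM}: the last generator of a subgroup can be varied by the stabilizer of the preceding data, and this compensates for the size of the orbit of those data. Lemma \ref{frob} is a cohomological form of this idea. The second is P. Hall's enumeration principle \cite{Hal}, an inclusion-exclusion over the subgroups containing the Frattini subgroup. We replace it by a descending induction on the number of characters attached to a subalgebra.

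A comparable phenomenon is known for another very singular moduli space. Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY} showed, by different methods, that the Hilbert scheme of points of an affine space of large dimension has the cohomology of a Grassmannian in a range. Our results likewise concern a range of degrees. We do not determine the irreducible components of $\cL$ or its cohomology in high degrees, and these parts of the problem of Evens and Lu remain open.

The sections are arranged in the following way. Section 2 collects the topological and Lie theoretic tools. In Section 3, we stratify $Y$, relate neighboring strata, and compute $\pi_0$ and $\pi_1$. Theorems \ref{mainthm}, \ref{connthm} and \ref{solthm} are proved in Section 4, and Theorem \ref{sharpthm} is proved in Section 5.

\medskip

\section{Notation and Preliminaries}

Varieties are reduced and may be reducible. Cohomology and homotopy refer to the classical topology. Fix an abelian group $\Lambda$ of coefficients. For a variety $X$, define
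$$\low X := \inf \{ i : H^i_c(X, \Lambda) \neq 0 \},$$
where $H_c$ stands for cohomology with compact support. In particular, $\low \emptyset = \infty$, and $\low \CC^d = 2d$ when $\Lambda \neq 0$. If $X$ is projective and $Z \subseteq X$ is closed, then $H^i(X,Z) = H^i_c(X \setminus Z)$.

\begin{lemma} \label{low}
Let $X$ be a variety.
\begin{enumerate}
    \item If $Z \subseteq X$ is closed and $U = X \setminus Z$, then
    \begin{align*}
        \low X & \ge \min (\low U, ~ \low Z), \\
        \low U & \ge \min (\low X, ~ \low Z + 1), \\
        \low Z & \ge \min (\low X, ~ \low U - 1).
    \end{align*}
    \item If every fiber $F$ of a morphism $\pi: X \to X'$ has $\low F \ge d$, then $\low X \ge d$.
    \item If $\pi: X \to X'$ is smooth and all its fibers are isomorphic to $\CC^d$, then $H^{i+2d}_c(X) \cong H^i_c(X')$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the long exact sequence of the pair. The other two follow from the spectral sequence $H^a_c(X', R^b \pi_! \Lambda) \Rightarrow H^{a+b}_c(X)$, since the stalks of $R^b\pi_! \Lambda$ are the groups $H^b_c$ of the fibers. In the third statement, only $b = 2d$ contributes, and integration along the fibers identifies $R^{2d}\pi_!\Lambda$ with $\Lambda$.
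\end{proof}

The first two statements also hold for cohomology with coefficients in a local system on $X$, with the same proof.

Let $H$ be a connected linear algebraic group and $H'$ a closed subgroup. Choose maximal compact subgroups $K' \subseteq H'$ and $K \subseteq H$ with $K' \subseteq K$. Both inclusions $K' \to H'$ and $K \to H$ are homotopy equivalences. Hence
\begin{equation} \label{compact}
    H/H' ~ \text{is homotopy equivalent to the compact manifold} ~ K/K'.
\end{equation}

We use the basic structure theory of Lie algebras freely, c.f. \cite[Chapter I]{Bou}. In particular, $[\fq, \rad \fq] \subseteq \nil \fq$, and $\nil \fq$ is the set of $x \in \rad \fq$ such that $\ad_x$ is nilpotent. Choose a Levi subalgebra $\fs$ of $\fq$, and let $H_{\fq}$ be the simply connected group with Lie algebra $\fs \ltimes \nil \fq$. It is a linear algebraic group, being the semidirect product of a semisimple group and a unipotent group. It acts algebraically on $\fq$ by automorphisms, and it preserves every ideal and every invariant form. If $K$ is a maximal compact subgroup, then $\dim_{\mathbb R} K = \dim \fs$, so
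$$\nu(\fq) = 2 \dim H_{\fq} - \dim_{\mathbb R} K.$$

\begin{lemma} \label{frob}
Let $H = H_{\fq}$ act on a variety $X$, and let $\mathcal V \to X$ be an equivariant vector bundle. Let $R \subseteq \mathcal V$ be a closed $H$-stable subvariety whose fibers $R_z$ are linear subspaces. Suppose that there is an integer $b$ such that
$$\dim R_z \ge \dim H_z - b \qquad \text{for all} ~ z \in X,$$
where $H_z$ is the stabilizer of $z$. Then $\low (\mathcal V \setminus R) \ge \nu(\fq) - 2b + 1$.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{Ros}, every nonempty $H$-variety has a nonempty $H$-stable open subset which admits a morphism whose fibers are the orbits. By noetherian induction and the first two parts of Lemma \ref{low}, we may therefore assume that $X$ is a single orbit. Then $R$ is a subbundle, and we may assume that $R \neq \mathcal V$. Now $R$ and $\mathcal V$ are complex manifolds, with
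$$\dim R \ge \dim H - b \qquad \text{and} \qquad \dim \mathcal V \ge \dim H - b + 1.$$
By (\ref{compact}), neither has homology in degrees greater than $\dim_{\mathbb R} K$. Poincar\'e duality gives $\low R \ge \nu(\fq) - 2b$ and $\low \mathcal V \ge \nu(\fq) - 2b + 2$. The claim follows from Lemma \ref{low}.
\end{proof}

Now let $\fd$ be a quadratic Lie algebra of dimension $2n$, with form $(~,~)$. Invariance means that
$$\phi(x,y,z) := ([x,y],z)$$
is an alternating $3$-form. If $\fj$ is an ideal, then so is $\fj^{\perp}$, and $[\fj, \fj^{\perp}] = 0$, because $([\fj, \fj^{\perp}], \fd) = (\fj^{\perp}, [\fj, \fd]) = 0$. We need two consequences of the absence of semisimple ideals.

\begin{lemma} \label{ideal}
If $\fd$ has no nonzero semisimple ideal, then it has an isotropic ideal $\fj$ such that $[\fj^{\perp}, \fj^{\perp}] \subseteq \fj$.
\end{lemma}

\begin{proof}
Let $\fj$ be a maximal isotropic ideal. The $\fd$-module $\fj^{\perp}/\fj$ has a nondegenerate invariant form and no nonzero isotropic submodule. So every submodule is nondegenerate, and $\fj^{\perp}/\fj$ is a direct sum of irreducible submodules. Each summand $\fu$ is an ideal of the Lie algebra $\fj^{\perp}/\fj$. Since $\rad \fu$ and $[\fu,\fu]$ are submodules, $\fu$ is semisimple or abelian.

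Suppose that $\fu$ is semisimple. Its preimage $\tilde \fu \subseteq \fj^{\perp}$ is an ideal of $\fd$, and it is a central extension of $\fu$ because $[\fj, \fj^{\perp}]=0$. Then $[\tilde \fu, \tilde \fu]$ is a nonzero semisimple ideal of $\fd$, a contradiction. Hence $\fj^{\perp}/\fj$ is abelian.
\end{proof}

\begin{lemma} \label{nu}
If $\fd$ has no nonzero semisimple ideal, then $(\nil \fd)^{\perp} \subseteq \nil \fd$ and $\nu(\fd) \ge 3n$.
\end{lemma}

\begin{proof}
Write $\fr = \rad \fd$ and $\fn = \nil \fd$, and let $\fc$ be the centralizer of $\fr$ in $\fd$. The radical $\fc \cap \fr$ of the ideal $\fc$ is central in $\fc$. So $[\fc, \fc]$ is a semisimple ideal of $\fd$, hence zero, and $\fc \subseteq \fn$. Since $[\fr, \fd] \subseteq \fn$, invariance gives $[\fr, \fn^{\perp}] = 0$. Thus $\fn^{\perp} \subseteq \fc \subseteq \fn$.

Put $s = \dim \fd/\fr$ and $t = \dim \fr/\fn$. By Lie's theorem, $\fr$ acts on $\fd$ by triangular matrices. The common kernel of its weights is $\fn$, so the weights span a space of dimension $t$. All nonzero weights occur in $\fn/\fn^{\perp}$, because $\fr$ acts trivially on $\fd/\fn$ and on $\fn^{\perp}$. This module is self-dual, so its nonzero weights come in opposite pairs, and $\dim \fn/\fn^{\perp} \ge 2t$. As $\dim \fn^{\perp} = s+t$, we get $\dim \fn \ge s+3t$. Finally, $\nu(\fd) = 2 \dim \fn + s$ and $2n = \dim \fn + s + t$, whence $2(\nu(\fd) - 3n) = \dim \fn - s - 3t \ge 0$.
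\end{proof}

For any Lie algebra $\fq$, the quadratic Lie algebra $\fq \ltimes \fq^{\ast}$ has no nonzero semisimple ideal. Indeed, such an ideal would meet the abelian ideal $\fq^{\ast}$ trivially and hence commute with it, so it would embed into the center of $\fq$.

\medskip

\section{The Variety of Lagrangian Subalgebras}

The two connected components of $Y$ are simply connected, and $W, W' \in Y$ lie in the same component if and only if $n - \dim (W \cap W')$ is even. A Lagrangian subspace is a subalgebra if and only if $\phi$ vanishes on it. For subalgebras of a fixed dimension, solvability is given by a multilinear identity. Thus $\Ls \subseteq \cL \subseteq Y$ are closed subvarieties.

We will have to consider subspaces slightly larger than Lagrangian ones. Suppose that $C$ contains a Lagrangian subspace $W$ and that $\phi$ vanishes on $C$. Then $[C,C] \subseteq C^{\perp} \subseteq W$. So $C$ and $W$ are subalgebras, and one is solvable if and only if the other is.

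\begin{definition} \label{adm}
A subspace $C \subseteq \fd$ containing a Lagrangian subspace is {\it admissible} if $\phi$ vanishes on $C$ and the Lie algebra $C$ is solvable.
\end{definition}

The admissible Lagrangian subspaces are the points of $\Ls$. Since $\phi$ is alternating, the remarks above prove the following

\begin{lemma} \label{add}
Let $C$ contain a Lagrangian subspace and let $x \in \fd$. Then $C + \CC x$ is admissible if and only if $C$ is admissible and $x \in [C,C]^{\perp}$.
\end{lemma}

For the rest of this section, assume that $\fd$ has no nonzero semisimple ideal. Fix $\fj$ as in Lemma \ref{ideal} and write $\dim \fj^{\perp}/\fj = 2m$. For $\fd = \fq \ltimes \fq^{\ast}$, one can take $\fj = \fq^{\ast}$, and then $m = 0$. The form $\phi$ vanishes on $\fj^{\perp}$, so $\fj^{\perp}$ is admissible. For $W \in Y$, define subspaces $E_W \subseteq F_W$ of $\fd/W$ by
$$E_W := \fj/(W \cap \fj), \qquad F_W := \fj^{\perp}/(W \cap \fj^{\perp}).$$
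Under the identification $\fd/W = W^{\ast}$, the space $E_W$ is the dual of $W/(W \cap \fj^{\perp})$, and $F_W$ is the annihilator of $W \cap \fj$. Set
$$Y_k := \{W \in Y : \dim E_W = k\}.$$
Each union $Y_0 \cup \dots \cup Y_k$ is closed. Over $Y_k$, the spaces $E_W$ and $F_W$ form vector bundles of ranks $k$ and $k+m$. The stratum $Y_0$ consists of the $W$ with $\fj \subseteq W \subseteq \fj^{\perp}$, and it is contained in $\Ls$. A bar will denote the class of a vector modulo the relevant Lagrangian subspace.

\begin{lemma} \label{exchange}
For $k \ge 1$, there is an isomorphism of varieties
$$\{(W, \bar \zeta) : W \in Y_k, ~ 0 \neq \bar \zeta \in E_W\} ~ \cong ~ \{(W_0, \bar x) : W_0 \in Y_{k-1}, ~ \bar x \in (\fd/W_0) \setminus F_{W_0}\}.$$
For corresponding pairs, with $\zeta$ chosen in $\fj$, we have $W + \CC \zeta = W_0 + \CC x$ and
\begin{equation} \label{meets}
    W_0 \cap \fj = (W \cap \fj) \oplus \CC \zeta, \qquad W_0 \cap \fj^{\perp} = (W \cap \fj^{\perp}) \oplus \CC \zeta.
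\end{equation}
\end{lemma}

\begin{proof}
Given $(W, \bar \zeta)$, set $W_0 := (W \cap \zeta^{\perp}) + \CC \zeta$, and choose $x \in W$ with $(x, \zeta) = 1$. The subspace $W_0$ is Lagrangian. Neither $W_0$ nor $\bar x \in \fd/W_0$ depends on the choices, since $\zeta$ is unique modulo $W \cap \fj$ and $x$ is unique modulo $W \cap \zeta^{\perp}$, and both of these lie in $W_0$. Formula (\ref{meets}) holds because $\zeta \in \fj \subseteq \fj^{\perp} \subseteq \zeta^{\perp}$. In particular, $W_0 \in Y_{k-1}$. As $x$ pairs nontrivially with $\zeta \in W_0 \cap \fj$, we have $\bar x \notin F_{W_0}$.

Conversely, given $(W_0, \bar x)$, choose $\zeta \in W_0 \cap \fj$ with $(x, \zeta) = 1$, and set
$$W := (W_0 \cap x^{\perp}) + \CC \left(x - \tfrac 12 (x,x) \zeta \right).$$
This is the unique Lagrangian subspace other than $W_0$ which contains the hyperplane $W_0 \cap x^{\perp}$. The class of $\zeta$ in $E_W$ is nonzero and well defined. The two constructions are inverse to each other. They are morphisms, since all choices can be made algebraically on a Zariski open neighborhood of any point.
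\end{proof}

\begin{prop} \label{pi1}
Let $X$ be $\cL$ or $\Ls$. Then $X$ meets each component of $Y$ in a nonempty, connected and simply connected set.
\end{prop}

\begin{proof}
Write $X_k = X \cap Y_k$. If $m \ge 1$, let $X' = Y_0 \cong Y(\fj^{\perp}/\fj)$. If $m = 0$, let $X' = Y_0 \cup Y_1$. In the second case $Y_0 = \{\fj\}$ and $Y_1 \cong \mathbb P(\fd/\fj)$ by Lemma \ref{exchange}, and $Y_1 \subseteq \Ls$ because every subspace $\fj + \CC x$ is admissible. In both cases, $X'$ is closed in $X$, and it has two simply connected components, one in each component of $Y$.

We claim that each $X_k$ outside $X'$ admits a morphism whose nonempty fibers are affine spaces of positive dimension.

Let $k = 1$ and $m \ge 1$. By Lemma \ref{exchange}, a point $W \in Y_1$ is the same as a pair $(W_0, \CC \bar x)$ with $W_0 \in Y_0$ and $x \notin \fj^{\perp}$. If $W$ is a subalgebra, then $[W,W] \subseteq \fj^{\perp}$, because the ideal $W \cap \fj^{\perp}$ has codimension one. Then $W$ is solvable and $W + \CC \zeta$ is admissible. The converse is clear. By Lemma \ref{add}, it follows that $W \in X$ if and only if $x \in [W_0,W_0]^{\perp}$. As $[W_0,W_0] \subseteq \fj$, this condition depends only on $x$ modulo $\fj^{\perp}$. So the nonempty fibers of $X_1 \to Y_0 \times \mathbb P(\fd/\fj^{\perp})$ are affine spaces of dimension $m$.

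Let $k \ge 2$, and consider the morphism $W \mapsto W + \fj$. Fix $W \in X_k$ and let $\fa$ be the Lie algebra $W/(W \cap \fj^{\perp})$. The Lagrangian subspaces $W'$ with $W' + \fj = W + \fj$ are exactly the spaces
$$W_f := \{w + \zeta : w \in W, ~ \zeta \in \fj, ~ (\zeta, w') = f(w, w') ~ \text{for all} ~ w' \in W\}, \qquad f \in \textstyle\bigwedge^2 \fa^{\ast}.$$
Since $[\fj,\fj] = 0$, the value of $\phi$ on three elements $w_i + \zeta_i$ of $W_f$ is the cyclic sum of $f(w_1, [w_2,w_3])$. So $W_f$ is a subalgebra if and only if $f$ is a $2$-cocycle, and it is then solvable if and only if $\fa$ is. The fiber is therefore the space of $2$-cocycles on $\fa$. This space is nonzero: if $\fa$ is abelian, it is $\bigwedge^2 \fa^{\ast}$, and otherwise it contains a nonzero coboundary. This proves the claim.

By Lemma \ref{low}, we have $H^i_c(X \setminus X', \mathcal E) = 0$ for $i \le 1$ and every local system $\mathcal E$ on $X$. Hence $H^0(X, \mathcal E) \cong H^0(X', \mathcal E)$. Taking $\mathcal E = \ZZ$, we see that each component of $X$ contains exactly one component of $X'$. Let $\Gamma$ be the fundamental group of one component of $X$, and let $\mathcal E$ be given by the regular representation $\ZZ[\Gamma]$ on this component and by zero on the other. As $\mathcal E$ is constant on each component of $X'$, every element of $\ZZ[\Gamma]$ is $\Gamma$-invariant. Thus $\Gamma$ is trivial.
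\end{proof}

\medskip

\section{Solvable Subalgebras}

We begin with Theorem \ref{solthm}, whose proof shows the method in its simplest form. Let $\fq$ be a Lie algebra. For $k, p \ge 0$, let $X_k(p)$ be the variety of tuples $(V, \lambda_1, \dots, \lambda_p)$ with $V \in \Gr(k, \fq)$ and $\lambda_a \in V^{\ast}$. Let $S_k(p)$ be the closed subvariety on which $V$ is a solvable subalgebra and every $\lambda_a$ vanishes on $[V,V]$. Let $T_k(p)$ be its complement. Theorem \ref{solthm} is the case $p=0$ of the following

\begin{prop} \label{model}
For $0 \le k \le \dim \fq$ and all $p \ge 0$, we have $\low T_k(p) \ge \nu(\fq) - 2k + 2$.
\end{prop}

\begin{proof}
We use induction on $k$, the variety $T_0(p)$ being empty. Let $k \ge 1$. A nonzero solvable Lie algebra has a nonzero character. So the nonempty fibers of both $X_k(p)$ and $S_k(p)$ over $\Gr(k, \fq)$ are vector spaces of dimension at least $p$. By Lemma \ref{low}, $\low T_k(p) \ge 2p$, which proves the bound for large $p$. We now descend from $p+1$ to $p$.

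Write $\mu$ for the last linear form in a point of $T_k(p+1)$. The closed subset $\mu = 0$ is $T_k(p)$. If $T^{\circ}$ denotes its complement, then by Lemma \ref{low} it suffices to prove that
$$\low T^{\circ} \ge \nu(\fq) - 2k + 3.$$
When $\mu \neq 0$, put $V_0 = \ker \mu$ and choose $x \in V$ with $\mu(x) = 1$. Let $z \in X_{k-1}(p)$ consist of $V_0$ and the restrictions of $\lambda_1, \dots, \lambda_p$ to $V_0$. The map $(V, \lambda_1, \dots, \lambda_p, \mu) \mapsto (z, \bar x)$ is a bundle with fiber $\CC^p$ over the variety of pairs with $0 \neq \bar x \in \fq/V_0$. A point lies in $S_k(p+1)$ if and only if $z \in S_{k-1}(p)$ and $x$ lies in
$$\fq_z := \{y \in \fq : [y, V_0] \subseteq V_0 \cap \ker \lambda_1 \cap \dots \cap \ker \lambda_p\}.$$
Thus $T^{\circ}$ is a $\CC^p$-bundle over the union of an open piece and a closed piece.

The open piece is the complement of the zero section in a vector bundle of positive rank over $T_{k-1}(p)$. Its lowest degree is at least $\low T_{k-1}(p) + 1$, which suffices by induction. The closed piece consists of the pairs with $z \in S_{k-1}(p)$ and $\bar x \notin \fq_z/V_0$. The space $\fq_z$ contains $V_0$ and the Lie algebra of the stabilizer of $z$ in $H_{\fq}$. So Lemma \ref{frob} applies with $b = k-1$, and it gives the required bound.
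\end{proof}

Now let $\fd$ be quadratic with no nonzero semisimple ideal, and keep the notation of Section 3. Put
$$\rho := \nu(\fd) - 2n.$$
Here we need two kinds of linear forms. For $p,q \ge 0$, let $Y_k(p,q)$ be the variety of tuples
$$z = (W; ~ \bar \zeta_1, \dots, \bar \zeta_p; ~ \bar x_1, \dots, \bar x_q), \qquad W \in Y_k, \quad \bar \zeta_a \in E_W, \quad \bar x_b \in F_W.$$
We always choose the representatives $\zeta_a$ in $\fj$ and $x_b$ in $\fj^{\perp}$. Let $C(z)$ be the subspace spanned by $W$, the $\zeta_a$ and the $x_b$. Let $Z_k(p,q)$ be the closed subvariety on which $C(z)$ is admissible, and let $U_k(p,q)$ be its complement. The group $H = H_{\fd}$ acts on all these varieties.

\begin{prop} \label{key}
For all $k,p,q \ge 0$, we have $\low U_k(p,q) \ge \rho - q(q-1)$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $p$ and $q$ at once. If $k = 0$, then $C(z) \subseteq \fj^{\perp}$ is admissible, so $U_0(p,q)$ is empty. Let $k \ge 1$ and fix $q$.

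We first treat large $p$. Let $z \in Z_k(0,q)$ and $C = C(z)$. Since $[\fj,\fj] = 0$, the fiber of $Z_k(p,q)$ over $z$ consists of the tuples in which every $\zeta_a$ lies in $[C,C]^{\perp}$. The Lie algebra $W/(W \cap \fj^{\perp})$ is solvable and nonzero, so it has a nonzero character. This character is given by some $\zeta \in \fj$ with $\bar \zeta \neq 0$. Since $[C,C] \subseteq [W,W] + \fj^{\perp}$, we have $\zeta \in [C,C]^{\perp}$. So the fiber is a vector space of dimension at least $p$, and $\low Z_k(p,q) \ge 2p$. Likewise $\low Y_k(p,q) \ge 2p$. Hence $\low U_k(p,q) \ge 2p$, which proves the bound for large $p$.

We now descend from $p+1$ to $p$. Write $\bar \zeta$ for the last of the $p+1$ vectors of $E_W$ in a point of $Y_k(p+1,q)$. The closed subset of $U_k(p+1,q)$ on which $\bar \zeta = 0$ is $U_k(p,q)$. Let $U^{\circ}$ be its complement. By Lemma \ref{low}, it suffices to prove that
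\begin{equation} \label{goal}
    \low U^{\circ} \ge \rho - q(q-1) + 1.
\end{equation}

Consider the vector bundle of rank $n$ over $Y_{k-1}(p,q)$ consisting of the pairs $(z_0, \bar x)$, where $W_0$ is the Lagrangian subspace underlying $z_0$ and $\bar x \in \fd/W_0$. Let $\tilde U$ be the open subset on which $C(z_0) + \CC x$ is not admissible. We claim that
\begin{equation} \label{tilde}
    \low \tilde U \ge \rho - q(q-1) + 1.
\end{equation}
By Lemma \ref{add}, the part of $\tilde U$ over $U_{k-1}(p,q)$ is the whole vector bundle. It satisfies the bound by induction and Lemma \ref{low}. Over a point $z_0 \in Z_{k-1}(p,q)$, with $C = C(z_0)$, the fiber of $\tilde U$ is the complement of the subspace
$$R_{z_0} := [C,C]^{\perp}/W_0.$$
Let $y \in \Lie H_{z_0}$. Then $y$ normalizes $W_0$ and kills the classes $\bar \zeta_a, \bar x_b \in \fd/W_0$. So $[y, C] \subseteq W_0$, which means that $y \in [C,W_0]^{\perp}$. On the other hand, $[\fj, \fj^{\perp}] = 0$ gives
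$$[C,C] = [C,W_0] + \sum_{1 \le b < b' \le q} \CC [x_b, x_{b'}].$$
Therefore
$$\dim R_{z_0} \ge \dim H_{z_0} - \binom q2 - n.$$
By Lemma \ref{frob}, the part of $\tilde U$ over $Z_{k-1}(p,q)$ has lowest degree at least $\nu(\fd) - 2n - q(q-1) + 1$. This proves (\ref{tilde}).

The closed subset of $\tilde U$ on which $\bar x \in F_{W_0}$ is exactly $U_{k-1}(p,q+1)$. By induction, its lowest degree is at least $\rho - q(q+1)$. Let $U^{\bullet}$ be its complement in $\tilde U$. From (\ref{tilde}) and Lemma \ref{low}, we obtain
\begin{equation} \label{bullet}
    \low U^{\bullet} \ge \rho - q(q+1) + 1.
\end{equation}

It remains to compare $U^{\circ}$ with $U^{\bullet}$. Let $z \in Y_k(p+1,q)$ have $\bar \zeta \neq 0$, and let $(W_0, \bar x)$ correspond to $(W, \bar \zeta)$ under Lemma \ref{exchange}. By (\ref{meets}), the identity map of $\fj^{\perp}$ induces surjections $E_W \to E_{W_0}$ and $F_W \to F_{W_0}$, each with kernel $\CC \bar \zeta$. Applying them to the other $p+q$ vectors of $z$, we get a point $z_0 \in Y_{k-1}(p,q)$. The map $z \mapsto (z_0, \bar x)$ is a bundle with fiber $\CC^{p+q}$ over the variety of pairs with $\bar x \notin F_{W_0}$. Since $W + \CC \zeta = W_0 + \CC x$, we have
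$$C(z) = C(z_0) + \CC x.$$
Hence $U^{\circ}$ is the preimage of $U^{\bullet}$. By Lemma \ref{low} and (\ref{bullet}),
$$\low U^{\circ} = \low U^{\bullet} + 2(p+q) \ge \rho - q(q+1) + 1 + 2q.$$
This is (\ref{goal}).
\end{proof}

Combining Propositions \ref{pi1} and \ref{key}, we arrive at

\begin{theorem} \label{lefschetz}
Let $\fd$ be a quadratic Lie algebra of dimension $2n$ with no nonzero semisimple ideal. Then the pair $(Y, \Ls)$ is $(\nu(\fd) - 2n - 1)$-connected.
\end{theorem}

\begin{proof}
The varieties $U_k(0,0)$ stratify $Y \setminus \Ls$. By Proposition \ref{key} and Lemma \ref{low}, we have $H^i(Y, \Ls; \Lambda) = 0$ for $i < \rho$. Taking $\Lambda = \mathbb Q/\ZZ$, we see that $H_i(Y, \Ls; \ZZ) = 0$ for $i < \rho$. By Proposition \ref{pi1}, the relative Hurewicz theorem applies in each component of $Y$.
\end{proof}

Theorem \ref{mainthm} follows, since $\nu(\fd) \ge 3n$ by Lemma \ref{nu}, and $\nu(\fd) = 4n$ when $\fd$ is nilpotent.

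\medskip

{\bf Remark.} The bound in Theorem \ref{lefschetz} can be attained. Let $\fd = \fq \ltimes \fq^{\ast}$, where $\fq$ is the three dimensional Heisenberg algebra, so that $\rho = 6$. The center of $\fd$ is Lagrangian, and $\phi$ is the pullback of a volume form on the quotient by the center. So $Y \setminus \cL$ is the set of Lagrangian complements to the center. This set is $\CC^3$, and $H^6(Y, \cL; \ZZ) \neq 0$.

\medskip

Finally, let $\fd$ be any quadratic Lie algebra. Let $\fd_1$ be its largest semisimple ideal and $\fd_2$ the centralizer of $\fd_1$. Then $\fd = \fd_1 \oplus \fd_2$ is an orthogonal direct sum, and $\fd_2$ has no nonzero semisimple ideal. Let $\mathcal B$ be the variety of Borel subalgebras of $\fd_1$. For $\fb \in \mathcal B$, the orthogonal complement of $\fb$ in $\fd_1$ is $[\fb,\fb]$. The quotients $\fb/[\fb,\fb]$, with their induced forms, are canonically identified with a single abelian Lie algebra $\fh$. The quadratic Lie algebra $\fd' := \fh \oplus \fd_2$ has no nonzero semisimple ideal.

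\begin{prop} \label{general}
The variety $\Ls(\fd)$ is homeomorphic to $\mathcal B \times \Ls(\fd')$, and it meets every connected component of $\cL(\fd)$.
\end{prop}

\begin{proof}
Send $(\fb, \fl')$ to the preimage of $\fl'$ under $\fb \oplus \fd_2 \to \fd'$. This defines a morphism of projective varieties $\mathcal B \times \Ls(\fd') \to \Ls(\fd)$, and it suffices to show that it is bijective. A solvable Lagrangian subalgebra $\fl$ is contained in $\fb \oplus \fd_2$ for some $\fb$. Taking orthogonal complements, we see that it contains $[\fb,\fb]$, so it lies in the image. If $\fl$ is also contained in $\fb' \oplus \fd_2$, then $[\fb,\fb] \subseteq \fb'$, which forces $\fb' = \fb$.

By Borel's fixed point theorem, each component of $\cL(\fd)$ contains a point $\fl$ fixed by a Borel subgroup of $H_{\fd}$. This $\fl$ is normalized by $\fb \oplus \nil \fd_2$ for some $\fb \in \mathcal B$. By invariance of the form and Lemma \ref{nu},
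$$[\fl,\fl] \subseteq (\fb \oplus \nil \fd_2)^{\perp} \subseteq [\fb,\fb] \oplus \nil \fd_2.$$
Hence $\fl$ is solvable.
\end{proof}

By Propositions \ref{pi1} and \ref{general}, the variety $\Ls(\fd)$ has exactly two components. The parity criterion shows that they lie in different components of $Y$. So $\cL(\fd)$ also has exactly two components. Together with Proposition \ref{pi1}, this proves Theorem \ref{connthm}.

\medskip

\section{Nonsolvable Subalgebras}

In this section, $G$ is a semisimple group of adjoint type with Lie algebra $\fg \neq 0$. We set $\fd = \fg \ltimes \fgd$ and $D = G \ltimes \fgd$, so that $n = \dim \fg$ and $\rho = n$. By Malcev's theorem, every semisimple subalgebra of $\fd$ is $D$-conjugate to a subalgebra of $\fg$. For a semisimple subalgebra $\fs \subseteq \fg$ with centralizer $\fz(\fs)$ in $\fg$, define
$$a(\fs) := n - \dim \fz(\fs) - \dim \fs, \qquad e(\fs) := n - \dim \fz(\fs) + \dim \fs.$$
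Thus $c(\fg)$ is the minimum of $e(\fs)$ over the subalgebras $\fs \cong \mathfrak{sl}_2$.

Let $\mathcal O_{\fs}$ be the variety of $D$-conjugates of $\fs$, and let $\cL_{\fs}$ be the set of $\fl \in \cL$ whose Levi subalgebras lie in $\mathcal O_{\fs}$. Consider the incidence scheme
$$I_{\fs} := \{(\fs', \fl) \in \mathcal O_{\fs} \times \cL : \fs' \subseteq \fl\}.$$

\begin{lemma} \label{smooth}
The projection $\pi: I_{\fs} \to \cL$ is smooth. Its fibers over $\cL_{\fs}$ are affine spaces of dimension $a(\fs)$.
\end{lemma}

\begin{proof}
We check the infinitesimal criterion. Let $A \to A'$ be a surjection of local artinian $\CC$-algebras whose kernel $J$ is killed by the maximal ideal. An $A$-point of $\cL$ gives a subalgebra $\fl_A \subseteq \fd \otimes A$. Since $D \to \mathcal O_{\fs}$ is smooth, a lift of the induced $A'$-point to $I_{\fs}$ is given by some $d' \in D(A')$ with $\Ad_{d'} \fs \subseteq \fl_{A'}$. The kernel of $\fl_A \to \fl_{A'}$ is abelian. By Whitehead's second lemma, $\Ad_{d'}|_{\fs}$ lifts to a homomorphism $\psi: \fs \to \fl_A$. Lift $d'$ to $d \in D(A)$. Then $\psi - \Ad_d|_{\fs}$ is a $1$-cocycle with values in $\fd \otimes J$. By Whitehead's first lemma, we can change the lift $d$ so that $\psi = \Ad_d|_{\fs}$. This gives the required $A$-point of $I_{\fs}$.

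Now let $\fs$ be a Levi subalgebra of $\fl$. The ideal $[\fl, \rad \fl]$ acts nilpotently on $\fd$, and by Malcev's theorem the corresponding unipotent subgroup of $D$ acts transitively on the Levi subalgebras of $\fl$. These form the fiber $\pi^{-1}(\fl)$, which is therefore an affine space. Since $[\fl, \rad \fl]$ contains every nontrivial $\fs$-isotypic component of $\rad \fl$, the dimension of the fiber is $n - \dim \fs - \dim \fl^{\fs}$. Finally, $\fd/\fl \cong \fl^{\ast}$ as $\fs$-modules, so $\dim \fl^{\fs} = \frac 12 \dim \fd^{\fs} = \dim \fz(\fs)$.
\end{proof}

Smooth morphisms are open. So, for each $d$, the set of $\fl \in \cL$ with $\dim (\fl/\rad \fl) \ge d$ is Zariski open. The locally closed set on which $\dim (\fl/\rad \fl) = d$ is the disjoint union of the $\cL_{\fs}$, for $\fs$ running over the conjugacy classes of dimension $d$. Each of these is open in the union, so there are finitely many, and each is also closed in the union.

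\begin{prop} \label{strata}
We have $\low \cL_{\fs} \ge e(\fs)$, with equality when $\Lambda = \ZZ/2$.
\end{prop}

\begin{proof}
Write $a = a(\fs)$ and $I = \pi^{-1}(\cL_{\fs})$. By Lemmas \ref{low} and \ref{smooth},
$$\low \cL_{\fs} = \low I - 2a.$$
The other projection $I \to \mathcal O_{\fs}$ is a homogeneous fiber bundle with fiber
$$P = \{\fl \in \cL : \fs \subseteq \fl, ~ \dim (\fl/\rad \fl) \le \dim \fs\}.$$
This is a projective variety. It is nonempty, as it contains the sum of $\fs$ and its annihilator in $\fgd$.

The normalizer of $\fs$ in $D$ is $N_G(\fs) \ltimes (\fgd)^{\fs}$, and $N_G(\fs)$ is a reductive group with Lie algebra $\fs \oplus \fz(\fs)$. Hence $\mathcal O_{\fs}$ is a complex manifold of dimension $2a + \dim \fs$. By (\ref{compact}), it is homotopy equivalent to a compact connected manifold $M$ of real dimension $a$. Put
$$i_0 := 2 \dim \mathcal O_{\fs} - a = 3a + 2 \dim \fs.$$
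By Poincar\'e duality, for every local system $\mathcal E$ on $\mathcal O_{\fs}$, the group $H^i_c(\mathcal O_{\fs}, \mathcal E)$ vanishes for $i < i_0$ and equals $H_a(M, \mathcal E)$ for $i = i_0$. Let $\mathcal H^0$ be the local system with fiber $H^0(P, \Lambda)$. The Leray spectral sequence shows that $\low I \ge i_0$ and that
$$H^{i_0}_c(I, \Lambda) \cong H_a(M, \mathcal H^0).$$
If $\Lambda = \ZZ/2$, then Poincar\'e duality on $M$ identifies this group with $H^0(M, \mathcal H^0)$, which contains the constant function $1$. Since $i_0 - 2a = e(\fs)$, the proposition follows.
\end{proof}

\begin{prop} \label{first}
We have $H^i(\cL, \Ls; \Lambda) = 0$ for $i < c(\fg)$, and $H^{c(\fg)}(\cL, \Ls; \ZZ/2) \neq 0$.
\end{prop}

\begin{proof}
Let $\cL'$ be the union of the $\cL_{\fs}$ with $\fs \cong \mathfrak{sl}_2$. It is closed in $\cL \setminus \Ls$, and it is a topological disjoint union of these strata. By Proposition \ref{strata}, $\low \cL' \ge c(\fg)$, with equality when $\Lambda = \ZZ/2$.

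Any other nonzero semisimple subalgebra $\fs$ has dimension at least $6$ and contains some $\fs' \cong \mathfrak{sl}_2$. As $\fz(\fs) \subseteq \fz(\fs')$, we have $e(\fs) \ge e(\fs') + 3$. So the complement of $\cL'$ in $\cL \setminus \Ls$ has lowest degree at least $c(\fg) + 3$. It follows that $H^i_c(\cL \setminus \Ls) \cong H^i_c(\cL')$ for all $i \le c(\fg)$.
\end{proof}

We can now complete the proof of Theorem \ref{sharpthm}.

\begin{theorem} \label{lastthm}
For every semisimple $\fg \neq 0$, the pair $(Y, \cL)$ is $\min(c(\fg), n-1)$-connected. If $c(\fg) \le n-1$, then $H^{c(\fg)+1}(Y, \cL; \ZZ/2) \neq 0$. This inequality holds when $\fg$ is simple of rank at least three, and $c(\fg)$ then has the value listed in Theorem \ref{sharpthm}.
\end{theorem}

\begin{proof}
Consider the exact sequence of the triple,
$$H^{i-1}(Y, \Ls) \longrightarrow H^{i-1}(\cL, \Ls) \longrightarrow H^{i}(Y, \cL) \longrightarrow H^{i}(Y, \Ls).$$
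By Theorem \ref{lefschetz}, the last group vanishes for $i \le n-1$. By Proposition \ref{first}, the second group vanishes for $i \le c(\fg)$. So $H^i(Y, \cL) = 0$ for $i \le \min(c(\fg), n-1)$, with any coefficients. Proposition \ref{pi1} and the relative Hurewicz theorem give the first statement. If $c(\fg) \le n-1$ and $i = c(\fg)+1$, then the first group vanishes, while the second is nonzero for $\Lambda = \ZZ/2$. This gives the second statement.

It remains to find the largest centralizer of a subalgebra $\fs \cong \mathfrak{sl}_2$. Let $\fg$ be classical. Suppose that the standard representation, restricted to $\fs$, has $m_i$ irreducible summands of dimension $i$, and let $t = \sum m_i$. In type $A$, we have $\dim \fz(\fs) = \sum m_i^2 - 1 \le t^2-1$. In the other types, $\fz(\fs)$ is a product of orthogonal and symplectic Lie algebras of sizes $m_i$ \cite[Theorem 6.1.3]{CM}, so $\dim \fz(\fs) \le \binom{t+1}2$.
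\begin{itemize}
    \item For $\mathfrak{sl}_{r+1}$, the partition $(2,1^{r-1})$ gives $\mathfrak{gl}_{r-1}$. Every other nontrivial partition has $t \le r-1$.
    \item For $\mathfrak{sp}_{2r}$, the partition $(2,1^{2r-2})$ gives $\mathfrak{sp}_{2r-2}$. Every other nontrivial partition has $t \le 2r-2$.
    \item For $\mathfrak{so}_N$ with $N \ge 7$, the partition $(3,1^{N-3})$ gives $\mathfrak{so}_{N-3}$. The partition $(2^2,1^{N-4})$ gives dimension $3 + \binom{N-4}2 \le \binom{N-3}2$. Every other nontrivial orthogonal partition has $t \le N-4$.
\end{itemize}
So the largest centralizers are $\mathfrak{gl}_{r-1}$, $\mathfrak{sp}_{2r-2}$ and $\mathfrak{so}_{N-3}$. For $F_4$, $E_6$, $E_7$ and $E_8$, the tables in \cite[Section 13.1]{Car} show that the largest centralizers have types $C_3$, $A_5$, $D_6$ and $E_7$, of dimensions $21$, $35$, $66$ and $133$. These give the listed values of $c(\fg)$. In every case of rank at least three, the largest centralizer has dimension at least $4$, so $c(\fg) \le n-1$.
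\end{proof}

\end{document}
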